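\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Step}{Step}
\makeatletter
\@addtoreset{Step}{Theorem}
\@addtoreset{Step}{section}
\makeatother
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
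\newcommand{\one}{\mathbf 1}
\newcommand{\tu}{\widetilde u}
\newcommand{\tv}{\widetilde v}
\newcommand{\tw}{\widetilde w}
\newcommand{\ty}{\widetilde y}
\newcommand{\hu}{\widehat u}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Rigorous derivation of a nonlocal model for cell-cell adhesion via receptor binding from the dynamics of individual cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A diffusion-adhesion system with receptor binding, obtained by Zhigun and Rajendran through formal upscaling, is derived rigorously from the dynamics of individual cells. The cells follow interacting velocity-jump processes, and their receptors obey a nonlocal mass action law. The limit couples an integro-PDE with linear myopic diffusion to a nonlinear integral equation. Convergence holds in $\R^d$, on every finite time interval, and for all bounded compactly supported initial densities. The error is at most a constant times a power of the sum of the initial error, the inverse number of cells, the run length, and the binding time. No relation between these quantities is imposed. The same estimate justifies the upscaling of the corresponding kinetic equation. The adhesion force may be discontinuous. The unbinding rate may have an integrable singularity, which on the cell level is capped within one run length of the singular set. The proof rests on the accretivity of the binding kinetics in $L^1$ and on a Lipschitz estimate for the integral equation that remains valid near vacuum.
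\end{abstract}

\section{Introduction}
We are concerned with the microscopic origin of the system formed by the Cauchy problem
\begin{align}
\partial_tu=\nabla\nabla^T:(\D u)-\frac1{1+\gamma}\nabla\cdot(wu\,\K u)\quad\text{in }(0,\infty)\times\R^d,\qquad u(0,\cdot)=u_0,\label{PDE}
\end{align}
and the integral equation
\begin{align}
w=\Y(u,w):=\frac{\G^+((1-w)u)}{\G^+((1-w)u)+\G^-(wu)}\quad\text{in }[0,\infty)\times\R^d.\label{IE}
\end{align}
The unknowns are a cell density $u$ and the fraction $w\in[0,1]$ of bound receptors. The matrix $\D=\D(x)$ is a diffusion tensor, $\gamma>0$ is a friction coefficient, and $\K$, $\G^+$, $\G^-$ are spatial integral operators. Their kernels $K,G^+,G^-$ are the adhesion force and the rates of binding and unbinding. The model case is
\begin{subequations}\label{model}
\begin{align}
K(t,x,x')&=\chi(t,x)\nabla H(x-x'),\qquad H(x)=-\int_0^{\min\{|x|,1\}}F(s)\,ds,\\
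G^\pm(t,x,x')&=\one_{\{|x-x'|<1\}}\Big(1-|x-x'|^{b^\pm}\Big)^{\pm a^\pm}k^\pm\Big(t,\frac{x+x'}2\Big),\qquad a^\pm>0,\quad b^\pm\ge2.
\end{align}
\end{subequations}
Here the force generally jumps at distances zero and one, and the unbinding rate is infinite at distance one.

Zhigun and Rajendran \cite{ZR} proposed \eqref{PDE}--\eqref{IE} as an extension of the adhesion model of Armstrong, Painter, and Sherratt \cite{APS}. They started from $N$ cells with positions $x_i\in\R^d$, velocities $p_i$ in the unit ball, and fractions $y_i\in[0,1]$ of bound receptors. In macroscopic units, these evolve according to
\begin{subequations}\label{micro}
\begin{align}
\eps\dot x_i&=p_i,\label{microx}\\
\eps^2\dot p_i&=-\gamma p_i+\eps f_i,\qquad f_i:=\frac{y_i}N\sum_{j\ne i}K_\eps(t,x_i,x_j),\\
\tau\dot y_i&=\frac1N\sum_{j\ne i}\Big(G^+_\eps(t,x_i,x_j)(1-y_i)(1-y_j)-G^-_\eps(t,x_i,x_j)y_iy_j\Big).\label{microy}
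\end{align}
\end{subequations}
In addition, each cell turns at rate $\eps^{-2}$, drawing a new velocity from a distribution $q(x_i,\cdot)$ that describes the surrounding tissue. Thus $\eps$ is the length of a run and $\tau$ is the time scale of binding. The kernels $K_\eps,G^\pm_\eps$ agree with $K,G^\pm$ except possibly within distance $\eps$ of the singularities. In \cite{ZR}, turning is introduced after the passage $N\to\infty$. This leads to a kinetic equation for the distribution $c(t)$ of $(x,p,y)$,
\begin{align}
&\partial_tc+\frac1\eps\nabla_x\cdot(pc)+\frac1{\eps^2}\nabla_p\cdot\big((-\gamma p+\eps y\K_\eps\mu)c\big)\nonumber\\
&\qquad+\frac1\tau\partial_y\Big(\big((1-y)\G^+_\eps(\mu-\nu)-y\G^-_\eps\nu\big)c\Big)=\frac1{\eps^2}\Big(q\int c\,dp-c\Big),\label{meso}
\end{align}
where $\mu$ and $\nu$ are the $x$-marginals of $c$ and $yc$. A parabolic upscaling with fast binding then gives \eqref{PDE}--\eqref{IE}.

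Both limits in \cite{ZR} are formal, and their justification was left open. The analysis of the macroscopic system was begun by Rajendran and Zhigun in \cite{RZ}. They replaced the linear diffusion by that of the porous medium equation, let $\chi$ depend on $u$, and proved well-posedness for short times and small supports, near a nondegenerate solution of \eqref{IE}. As they explain, the diffusion had to be changed because their treatment of \eqref{IE} needs the support of $u$ to have diameter less than one.

Here we return to the original system and prove that it is the limit of \eqref{micro}. For every $T>0$ and every bounded compactly supported probability density $u_0$, the empirical measure $\mu(t)$ of the positions satisfies
\begin{align*}
\sup_{t\le T}\E\|\mu(t)-u(t)\|_{KR}+\E\int_0^T\frac1N\sum_{i=1}^N|y_i-w(t,x_i)|\,dt\le C\big(N^{-\frac12}+\eps+\tau+\E\|\mu(0)-u_0\|_{KR}\big)^\theta.
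\end{align*}
Here $\|\cdot\|_{KR}$ is the Kantorovich--Rubinstein norm, and $\theta>0$ is explicit and independent of $T$. The mean field limit, the diffusion limit, and the fast binding limit can therefore be taken together or in any order. Initial velocities and receptor states are arbitrary, and so is the strength of adhesion. The same bound, without the term $N^{-1/2}$, holds for every weak solution of \eqref{meso}. In the case \eqref{model} we need $a^-<1$, which is exactly the range in which $\G^-u$ is finite.

\medskip
Several related limits have been studied. A formal derivation of adhesion models from space jumps is given in \cite{BHGP}. Chae and Choi \cite{CC} prove propagation of chaos for diffusing adhesive cells that switch independently between two types. Mean field limits with discontinuous forces are treated in \cite{JW,CCHS}, without a simultaneous diffusion or fast reaction limit. Rigorous limits of kinetic equations for cells responding to an external signal can be found in \cite{ZS} and, with a fast internal variable, in \cite{PTV}. Averaging and mean field limits are combined in \cite{BDOZ} for particles with rapidly switching random links, where the switching time is small compared with $1/N$. In \cite{BS} they are combined without such a restriction for diffusions in a rapidly oscillating medium. What distinguishes \eqref{micro} is that the fast variables interact with each other, nonlinearly and without noise, at rates that can vanish or be singular. We know of no earlier convergence result for \eqref{micro} or \eqref{meso}.

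Section~\ref{SecCh} describes the obstacles and the ideas that remove them. Notation is fixed in Section~\ref{SecPre}, and the results are stated in Section~\ref{SecMain}. Sections~\ref{SecIE}, \ref{SecPDE}, and \ref{SecCells} deal with the integral equation, the parabolic equation, and the cell system, respectively. These parts are put together in Section~\ref{SecProof}.

\section{Analytical challenges of the limit and their handling}\label{SecCh}
Two difficulties come from the binding kinetics.
\begin{enumerate}[label=(B\arabic*)]
\item The receptors of a cell relax at a rate proportional to the number of its neighbours, so \eqref{microy} has no uniform spectral gap. However, a bond changes the states of both partners by the same amount. This symmetry makes the kinetics accretive in $L^1$, with a dissipation that controls the square of the local distance to equilibrium (Lemma~\ref{LemAcc}). The estimate involves neither $N$ nor an upper bound for the rates. We use it on short time windows with frozen positions, as in Khasminskii's averaging method \cite{Kh}.
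\item A quadratic dissipation gives only H\"older dependence of the equilibrium on the density, which does not close a Gr\"onwall argument. We prove Lipschitz dependence by an induction over small cubes, ordered by the height of the density (Lemma~\ref{LemLip}). It requires a condition that we call steepness, but only for one of the two densities compared. The other one can therefore be a mollified empirical measure.
\end{enumerate}
Two more come from the motion.
\begin{enumerate}[label=(M\arabic*)]
\item Linear diffusion creates tails in which the denominator of $\Y$ is arbitrarily small. We use their rapid decay: far out, the density at a point is negligible compared with the mass nearby. This yields steepness, uniformly down to $t=0$ (Lemma~\ref{LemSteep}).
\item Pairs of cells keep crossing the singular sets of the kernels, and no uniform bound for their joint density is at hand. We show that a pair spends an expected time $O(s)$ within distance $s\ge\eps$ of these sets (Lemma~\ref{LemOcc}). This uses only the boundedness of the forces, so it can be proved before any convergence is known.
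\end{enumerate}

\section{Preliminaries}\label{SecPre}
\subsection{Notation}
The open ball of radius $r$ about $x$ is $B_r(x)$, and $B_r:=B_r(0)$. We write $\|\cdot\|_m$ for the $L^m$ norm on the measure space at hand. For a measure, $\|\cdot\|_1$ is the total variation. The integral of a density over a set $B$ is written $u(B)$ or $u(t,B)$. For probability measures $\mu_1,\mu_2$, the number $\|\mu_1-\mu_2\|_{KR}$ is the supremum of $\langle\mu_1-\mu_2,\phi\rangle$ over $1$-Lipschitz functions $\phi$. We set $\sign0:=0$ and denote by $\zeta_\eta$ a standard even mollifier supported in $B_\eta$.

We fix a partition of $\R^d$ into congruent half-open cubes of diameter $1/12$. The word \emph{cube} always refers to this partition. Further,
\begin{align*}
\gamma_1:=\frac1{1+\gamma},\qquad\gamma_2:=\frac{\gamma_1}{1+2\gamma},\qquad\varrho(x,x'):=\min\big\{|x-x'|,\ \big|1-|x-x'|\big|\big\}.
\end{align*}
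A time $T>0$ is fixed throughout. Constants $C$ may depend on $T$ and on the data $d,a,\gamma,\Lambda,\D,u_0$ from Section~\ref{SecMain}. Other dependences are shown by subscripts. No constant depends on $N$, $\eps$, or $\tau$.

\subsection{The myopic diffusion semigroup}
Let $\D\in C_b^\infty(\R^d;\R^{d\times d})$ be symmetric and uniformly positive definite. Let $P_t$ be the semigroup generated by $\D:\nabla^2$ and $P_t^*$ its adjoint. For $0<t\le T$,
\begin{align}
\|P_t\phi\|_{C_b^k}\le C_k\|\phi\|_{C_b^k},\label{PCk}
\end{align}
and the derivatives of order $k$ in $(x,x')$ of the kernel of $P_t$ are bounded by $C_kt^{-(d+k)/2}e^{-|x-x'|^2/(C_kt)}$; see \cite[Section 3.2]{SV} and \cite[Chapter 9]{Fr}. By Young's inequality, for $1\le m_1\le m_2\le\infty$,
\begin{align}
\|P_t^*f\|_{m_2}+t^{\frac12}\|P_t^*\partial_{x_k}f\|_{m_2}\le Ct^{-\frac d2(\frac1{m_1}-\frac1{m_2})}\|f\|_{m_1}.\label{PLp}
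\end{align}
Since $\min\{1,\eta t^{-1/2}\}\le\eta^{1/2}t^{-1/4}$, the kernel bounds also give
\begin{subequations}\label{Pmol}
\begin{align}
\|\zeta_\eta\star P_t^*f-P_t^*f\|_1&\le C\eta^{\frac12}t^{-\frac14}\|f\|_1,\\
\|\zeta_\eta\star P_t^*\partial_{x_k}f-P_t^*\partial_{x_k}f\|_1+\|P_t^*\partial_{x_k}(\zeta_\eta\star f-f)\|_1&\le C\eta^{\frac12}t^{-\frac34}\|f\|_1.
\end{align}
\end{subequations}
The bounds in terms of $\|f\|_1$ hold for finite measures as well. Testing with $P_{t-s}\phi$ shows that distributional solutions in $C([0,T];L^1)$ of the parabolic equations below are given by Duhamel's formula.

\section{Problem setting and main results}\label{SecMain}
We assume throughout that $d\ge1$, $\gamma>0$, and that the following holds for some $a\in(0,1)$ and $\Lambda\ge1$.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The kernels $K\in\R^d$ and $G^\pm\ge0$ are Borel on $[0,\infty)\times\R^d\times\R^d$ and vanish for $|x-x'|>1$. We have $|K|\le\Lambda$. In $\{\varrho>0\}$ the kernels are $C^1$, and
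\begin{align*}
G^\pm\le\Lambda\varrho^{-a},\qquad|\nabla_{t,x,x'}K|+|\nabla_{t,x,x'}G^\pm|\le\Lambda\varrho^{-1-a}.
\end{align*}
\item\label{A2} The rates $G^\pm$ are symmetric in $(x,x')$, and $G^\pm\ge1/\Lambda$ for $|x-x'|\le1/2$.
\item The probability measures $q(x,\cdot)$ on $\overline{B_1}$ have mean zero and are weakly continuous in $x$. The matrix
\begin{align*}
\D(x):=\gamma_2\int p\otimes p\,q(x,dp)
\end{align*}
belongs to $C_b^\infty$ and is uniformly positive definite.
\item The function $u_0$ is a bounded probability density with $\supp u_0\subset B_\Lambda$.
\end{enumerate}
Unit mass is a normalisation: since $\Y$ is homogeneous of degree zero in $u$, any other mass can be absorbed into $K$. We let $N\ge2$, $\tau>0$, and $0<\eps\le\min\{1,\gamma/\Lambda\}$. The last condition keeps the velocities in $\overline{B_1}$.

\begin{Definition}[Solutions to \eqref{PDE}--\eqref{IE}]
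A pair $(u,w)$ is a solution if:
\begin{enumerate}[label=(\arabic*)]
\item $u\in C([0,\infty);L^1(\R^d))$ is bounded on bounded time intervals, each $u(t)$ is a probability density, and $u(0)=u_0$;
\item $w:[0,\infty)\times\R^d\to[0,1]$ is Borel;
\item \eqref{PDE} holds in distributions, and \eqref{IE} holds at every point, with $0/0:=1$.
\end{enumerate}
\end{Definition}

\begin{Definition}[Microscopic kernels]\label{DefKer}
Borel kernels $K_\eps,G_\eps^\pm$ are admissible if they coincide with $K,G^\pm$ in $\{\varrho>\eps\}$, the rates $G_\eps^\pm$ are symmetric, and
\begin{align*}
|K_\eps|\le\Lambda,\qquad0\le G^\pm_\eps\le\Lambda\eps^{-a}.
\end{align*}
\end{Definition}

\begin{Definition}[Solutions to \eqref{micro} and \eqref{meso}]
Let $S:=\R^d\times\overline{B_1}\times[0,1]$.
\begin{enumerate}[label=(\arabic*)]
\item A solution to the cell system is an adapted c\`adl\`ag process $(x_i,p_i,y_i)_{i\le N}$ in $S^N$, defined for $t\ge0$, with the following properties. The initial positions lie in $B_\Lambda$. The paths $x_i,y_i$ are Lipschitz and satisfy \eqref{microx} and \eqref{microy} a.e. For every $C^1$ function $\Phi$ of time, positions, and velocities, $\Phi-\int_0^t(\partial_s+\A)\Phi\,ds$ is a martingale, where
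\begin{align*}
\A\Phi:=\sum_{i=1}^N\Big(\frac1\eps p_i\cdot\nabla_{x_i}\Phi+\frac1{\eps^2}(\eps f_i-\gamma p_i)\cdot\nabla_{p_i}\Phi+\frac1{\eps^2}\Big(\int\Phi\,q(x_i,dp_i)-\Phi\Big)\Big).
\end{align*}
We write $\mu(t):=\frac1N\sum_i\delta_{x_i(t)}$.
\item A solution to \eqref{meso} is a weakly continuous family $(c(t))_{t\ge0}$ of probability measures on $S$ that satisfies \eqref{meso} in distributions on $(0,\infty)\times\R^{2d+1}$ and whose initial $x$-marginal $\mu(0)$ is concentrated in $B_\Lambda$.
\end{enumerate}
\end{Definition}

To speak of the limit, we need to know that it is well-defined.
\begin{Proposition}\label{PropWP}
System \eqref{PDE}--\eqref{IE} has exactly one solution $(u,w)$.
\end{Proposition}
This is shown in Subsection~\ref{SecWP}. Our main results are the next two Theorems, in which
\begin{align*}
\theta:=\frac{1-a}{5(d+5)}.
\end{align*}

\begin{Theorem}[Limit of the cell system]\label{ThmMicro}
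For every $T>0$ there is a constant $C$ such that for all $N,\eps,\tau$, all admissible kernels, and every solution to the cell system,
\begin{align}
\sup_{t\in[0,T]}\E\|\mu(t)-u(t)\|_{KR}+\E\int_0^T\frac1N\sum_{i=1}^N|y_i(t)-w(t,x_i(t))|\,dt\le C\beta^\theta,\label{main}
\end{align}
where $\beta:=N^{-1/2}+\eps+\tau+\E\|\mu(0)-u_0\|_{KR}$.
\end{Theorem}

\begin{Theorem}[Limit of the kinetic equation]\label{ThmMeso}
For every $T>0$ there is a constant $C$ such that for all $\eps,\tau$, all admissible kernels, and every solution to \eqref{meso},
\begin{align*}
\sup_{t\in[0,T]}\|\mu(t)-u(t)\|_{KR}+\int_0^T\!\!\int_S|y-w(t,x)|\,c(t,dx,dp,dy)\,dt\le C\big(\eps+\tau+\|\mu(0)-u_0\|_{KR}\big)^\theta.
\end{align*}
\end{Theorem}
Both are proved in Section~\ref{SecProof}.

\begin{Remark}[Choice of the microscopic kernels]
One may always take $K_\eps=K$ and $G^\pm_\eps=\min\{G^\pm,\Lambda\eps^{-a}\}$, so bounded rates need no modification. Another admissible choice is $g_\eps=g^{[\eps]}$ for $g\in\{K,G^+,G^-\}$, where
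\begin{align*}
g^{[\sigma]}:=g\min\{1,(2\varrho/\sigma-1)_+\},\qquad0<\sigma\le1.
\end{align*}
Indeed, \ref{A1} gives
\begin{align}
|g^{[\sigma]}|\le\Lambda\sigma^{-a},\qquad\operatorname{Lip}g^{[\sigma]}\le C\sigma^{-1-a},\qquad|g-g^{[\sigma]}|\le\Lambda\varrho^{-a}\one_{\{\varrho<\sigma\}}.\label{cut}
\end{align}
With these Lipschitz kernels the cell system is solved by integrating \eqref{micro} between consecutive turns. For discontinuous kernels, Filippov solutions are covered too. The reason is that for pairs with $\varrho\le\eps$ the proof uses only the bounds and the symmetry in Definition~\ref{DefKer}.
\end{Remark}

\begin{Remark}[Scope]
We do not claim that $\theta$ is optimal, and we do not know whether the cap on a singular rate can be removed. The second term in \eqref{main} cannot be replaced by a supremum in time, because the $y_i(0)$ are arbitrary. The restriction $a<1$ is discussed in Example~\ref{ExModel}.
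\end{Remark}

\section{The integral equation for fixed \texorpdfstring{$u$}{u}}\label{SecIE}
\subsection{Accretivity and solvability}
We work on an abstract probability space $(\Xi,\pi)$, so that cells and densities can be treated together. Let $g=(g^+,g^-)$ be a pair of nonnegative symmetric functions in $L^1(\pi\otimes\pi)$, and set $\|g\|_1:=\|g^+\|_1+\|g^-\|_1$. For measurable $y,\ty:\Xi\to[0,1]$ define
\begin{align*}
\B_gy(\xi)&:=\int\Big(g^-(\xi,\xi')y(\xi)y(\xi')-g^+(\xi,\xi')(1-y(\xi))(1-y(\xi'))\Big)\,d\pi(\xi'),\\
\DD_g(y,\ty)&:=\int\sign(y-\ty)\,(\B_gy-\B_g\ty)\,d\pi.
\end{align*}
For two such pairs $g,\widetilde g$ we have
\begin{align}
\|\B_gy-\B_{\widetilde g}y\|_1\le\|g-\widetilde g\|_1.\label{Bker}
\end{align}

\begin{Lemma}\label{LemAcc}
Let $X:\Xi\to\R^d$ be measurable, and let $g^\pm(\xi,\xi')\ge1/\Lambda$ whenever $|X(\xi)-X(\xi')|\le1/2$. Then $\DD_g\ge0$, and
\begin{align}
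\|y-\ty\|_1\le CR^{\frac d2}\DD_g(y,\ty)^{\frac12}+\pi(|X|>R)\qquad\text{for all }R\ge1.\label{coerc}
\end{align}
Moreover, $\B_gy=0$ has a solution $y:\Xi\to[0,1]$, which is unique up to null sets.
\end{Lemma}
\begin{proof}
Put $h:=y-\ty$, $\overline y:=(y+\ty)/2$, and $L(\xi,\xi'):=g^+(\xi,\xi')(1-\overline y(\xi'))+g^-(\xi,\xi')\overline y(\xi')$. By the symmetry of $g^\pm$,
\begin{align}
(\B_gy-\B_g\ty)(\xi)=\int\big(L(\xi,\xi')h(\xi)+L(\xi',\xi)h(\xi')\big)\,d\pi(\xi').\label{Bdiff}
\end{align}
Exchanging the variables in the second term, we obtain
\begin{align*}
\DD_g(y,\ty)=\iint L(\xi,\xi')|h(\xi)|\big(1+\sign h(\xi)\sign h(\xi')\big)\,d\pi\,d\pi.
\end{align*}
The integrand is nonnegative. For a cube $Q$ let $\Xi_Q^\pm:=\{X\in Q,\ \pm h>0\}$. On $\Xi_Q^\pm\times\Xi_Q^\pm$ we have $L\ge1/\Lambda$. Since $|h|\le1$,
\begin{align*}
\DD_g(y,\ty)\ge\frac2\Lambda\sum_Q\sum_\pm\pi(\Xi_Q^\pm)\int_{\Xi_Q^\pm}|h|\,d\pi\ge\frac1\Lambda\sum_Q\Big(\int_{\{X\in Q\}}|h|\,d\pi\Big)^2.
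\end{align*}
At most $CR^d$ cubes meet $\overline{B_R}$, so the Cauchy--Schwarz inequality gives \eqref{coerc}. Uniqueness follows by letting $R\to\infty$.

For existence, let $g_n^\pm:=\min\{g^\pm,n\}$ and $\mathcal T_ny:=y-\frac1n\B_{g_n}y$. As $-n(1-y)\le\B_{g_n}y\le ny$, the map $\mathcal T_n$ preserves the set of $[0,1]$-valued functions. The function $L$ associated with $g_n$ takes values in $[0,n]$, so \eqref{Bdiff} gives
\begin{align*}
|\mathcal T_ny-\mathcal T_n\ty|(\xi)\le\Big(1-\frac1n\int L(\xi,\xi')\,d\pi(\xi')\Big)|h(\xi)|+\frac1n\int L(\xi',\xi)|h(\xi')|\,d\pi(\xi').
\end{align*}
Integration shows that $\mathcal T_n$ is nonexpansive in $L^1(\pi)$. The contraction $(1+n^{-2})^{-1}\mathcal T_n$ thus has a fixed point $y_n$, and $\B_{g_n}y_n=-y_n/n$. By \eqref{Bker}, $\|\B_gy_n\|_1\le1/n+\|g-g_n\|_1\to0$. Hence $(y_n)$ is a Cauchy sequence by \eqref{coerc}. Its limit solves $\B_gy=0$ by dominated convergence.
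\end{proof}

Let $t\ge0$ and let $u$ be a bounded probability density. We apply Lemma~\ref{LemAcc} with $\Xi=\R^d$, $\pi=u\,dx$, $X(x)=x$, and $g^\pm=G^\pm(t,\cdot,\cdot)$. The denominator of $\Y(u,w)(x)$ is at least $u(B_{1/2}(x))/\Lambda$, which is positive $\pi$-a.e. So $\B_gw=0$ is equivalent to $w=\Y(u,w)$ $\pi$-a.e. After redefining $w$ as $\Y(u,w)$ on a $\pi$-null set, we obtain the unique function
\begin{align*}
w=\W_t(u):\R^d\to[0,1]
\end{align*}
that solves \eqref{IE} at time $t$ at every point. The construction uses only iteration and passage to the limit. Therefore $\W_t(u)(x)$ is jointly measurable in $t$, $x$, and any parameter on which $u$ depends measurably.

\subsection{Lipschitz dependence on the density}
\begin{Definition}[Steep densities]\label{DefSteep}
Let $\kappa=(\kappa_n)_{n\ge1}$ be a nonincreasing sequence of positive numbers that tends to zero. A bounded probability density $u$ is $\kappa$-steep if the cubes on which it does not vanish a.e.\ can be arranged in a finite or infinite sequence $Q_1,Q_2,\dots$ such that the numbers $M_n:=\|u\|_{L^\infty(Q_n)}$ satisfy
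\begin{align*}
M_1\ge M_2\ge\dots\qquad\text{and}\qquad M_n\le\kappa_n\,u(B_{1/2}(x))\quad\text{for all }x\in Q_n.
\end{align*}
\end{Definition}
This condition imposes no lower bound on the $M_n$ or on their ratios.

\begin{Lemma}\label{LemLip}
Let $u$ be $\kappa$-steep and let $\tu$ be any bounded probability density. Then, for all $t\ge0$,
\begin{align*}
\|\W_t(u)u-\W_t(\tu)\tu\|_1\le C_\kappa\|u-\tu\|_1.
\end{align*}
The constant does not depend on $\|\tu\|_\infty$.
\end{Lemma}
\begin{proof}
We suppress $t$. Put $v:=\W(u)u$ and $z:=u-v$, and define $\tv,\widetilde z$ likewise. A bar denotes the arithmetic mean, e.g.\ $\overline u=(u+\tu)/2$. Let $U:=u-\tu$, $G:=G^++G^-$, and $\G:=\G^++\G^-$. Fix $m\in(1,1/a)$, with conjugate exponent $m'$. By \ref{A1}, $G(x,\cdot)$ is bounded in $L^1\cap L^m$ uniformly in $x$. Hence
\begin{align}
\|\G f\|_1+\|\G f\|_m\le C\|f\|_1.\label{GLp}
\end{align}

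\begin{Step}[An equation for the difference]
Define
\begin{align*}
L(x,x'):=G^+(x,x')\overline z(x')+G^-(x,x')\overline v(x'),\qquad A:=\G^+\overline z+\G^-\overline v=\int L(\cdot,x')\,dx'.
\end{align*}
Then $L(x,x')\le G(x,x')\overline u(x')$, and $L(x,x')\ge\overline u(x')/\Lambda$ if $|x-x'|\le1/2$. Equation \eqref{IE} implies $v\G^-v=z\G^+z$. Subtracting the same identity for $\tu$ gives
\begin{align*}
A(v-\tv)+\overline z\G^+(v-\tv)+\overline v\G^-(v-\tv)=U\G^+\overline z+\overline z\G^+U.
\end{align*}
Let $\lambda:=\G^+\overline z/A\in[0,1]$, with $\lambda:=0$ where $A=0$. The function $h:=v-\tv-\lambda U$ solves
\begin{align}
\int\big(L(x,x')h(x)+L(x',x)h(x')\big)\,dx'=\big(\overline z\G^+((1-\lambda)U)-\overline v\G^-(\lambda U)\big)(x).\label{eqh}
\end{align}
The right-hand side is at most $\overline u\,\G|U|$ in absolute value. It suffices to prove $\|h\|_1\le C_\kappa\|U\|_1$, and we may assume $\|U\|_1<\|h\|_1$.

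On $\Omega:=\{\tu>3u\}$ we have $|v-\tv|\le\tu\le\frac32|U|$, so $|h|\le\frac52|U|$. Set
\begin{align*}
E_n:=\bigcup_{k\ge n}Q_k\setminus\Omega,\qquad\alpha_n:=\frac1{\|h\|_1}\Big(\|U\|_1+\int_{\R^d\setminus E_n}|h|\,dx\Big).
\end{align*}
The ordering of the cubes gives $\overline u\le2M_n$ a.e.\ in $E_n$. Outside $E_1\cup\Omega$ both densities vanish a.e. Thus
\begin{align}
\alpha_1\le\tfrac72\|U\|_1/\|h\|_1.\label{alpha1}
\end{align}
\end{Step}

\begin{Step}[Consequences of steepness]
In $Q_n$ we have $A\ge M_n/(2\Lambda\kappa_n)$. So \eqref{eqh} yields
\begin{align}
|h|\le2\Lambda\kappa_n\frac{\overline u}{M_n}\,\G(|h|+|U|)\qquad\text{a.e.\ in }Q_n.\label{pointw}
\end{align}
Summing over the cubes and using \eqref{GLp}, we get $\int_{E_n}|h|\,dx\le C\kappa_n\|h\|_1$. Consequently, there is an index $n_*$, determined by $\kappa$ and the data, such that
\begin{align}
\alpha_{n_*}\ge1/2.\label{alphastar}
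\end{align}
Next, let
\begin{align*}
Q_n^\pm:=\{x\in Q_n\setminus\Omega:\ \pm h(x)>0\},\qquad h_n^\pm:=\frac1{\|h\|_1}\int_{Q_n^\pm}|h|\,dx,\qquad s_n^\pm:=\frac{\overline u(Q_n^\pm)}{M_n}.
\end{align*}
We integrate \eqref{pointw} over $Q_n^\pm$. H\"older's inequality, \eqref{GLp}, and $\overline u/M_n\le2$ give
\begin{align}
h_n^\pm\le C_\kappa(s_n^\pm)^{1/m'}.\label{nospike}
\end{align}
\end{Step}

\begin{Step}[Induction over the cubes]
Multiply \eqref{eqh} by $\psi:=\one_{E_n}\sign h$ and integrate. This gives
\begin{align*}
\iint L(x,x')h(x)(\psi(x)+\psi(x'))\,dx'\,dx\le CM_n\|U\|_1.
\end{align*}
For $x\in E_n$ the integrand is nonnegative, and on $Q_n^\pm\times Q_n^\pm$ it is at least $2\overline u(x')|h(x)|/\Lambda$. For $x\notin E_n$ the inner integral is at least
\begin{align*}
-|h(x)|\int_{E_n}G(x,x')\overline u(x')\,dx'\ge-CM_n|h(x)|.
\end{align*}
Every term carries the factor $M_n$. Dividing by $M_n\|h\|_1$, we find $s_n^\pm h_n^\pm\le C\alpha_n$. With \eqref{nospike} this gives $(h_n^\pm)^{1+m'}\le C_\kappa\alpha_n$, and so
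\begin{align*}
\alpha_{n+1}=\alpha_n+h_n^++h_n^-\le\alpha_n+C_\kappa\alpha_n^{1/(1+m')}.
\end{align*}
The inequality is trivially true beyond the end of a finite list of cubes. Its right-hand side is a continuous increasing function of $\alpha_n$ that vanishes at zero. Iterating it $n_*-1$ times, we see that \eqref{alphastar} forces $\alpha_1\ge1/C_\kappa$. In view of \eqref{alpha1}, this is the claim.\qedhere
\end{Step}
\end{proof}

We denote the adhesion flux by $\J_t(u):=\gamma_1\W_t(u)u\,\K u$. Since $\|\K f\|_\infty\le\Lambda\|f\|_1$, under the assumptions of Lemma~\ref{LemLip} we have
\begin{align}
\|\J_t(u)-\J_t(\tu)\|_1\le C_\kappa\|u-\tu\|_1.\label{JLip}
\end{align}

\section{A PDE with myopic diffusion and fixed advection}\label{SecPDE}
Let $V$ be a Borel vector field with $|V|\le\Lambda$, and consider
\begin{align}
\partial_tu=\nabla\nabla^T:(\D u)-\nabla\cdot(Vu)\quad\text{in }(0,T]\times\R^d,\qquad u(0)=u_0.\label{lin}
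\end{align}
By \eqref{PLp}, Picard iteration in Duhamel's formula gives a solution in $C([0,T];L^1)\cap L^\infty$. It is unique even among bounded families of finite measures. By It\^o's formula, $u(t)$ is therefore the law of $Z_t$ for any weak solution of
\begin{align}
dZ_t=V(t,Z_t)\,dt+\sqrt{2\D(Z_t)}\,d\mathsf W_t,\qquad Z_0\sim u_0,\label{SDE}
\end{align}
where $\mathsf W$ is a Brownian motion. Such a solution exists by Girsanov's theorem. As the coefficients are bounded, $Z_t$ has all exponential moments. In particular, $u(t)$ is a probability density, and
\begin{align}
\|u(t)\|_\infty+\int e^{|x|}u(t,x)\,dx\le C\qquad\text{for }t\in[0,T].\label{ubounds}
\end{align}
All constants in this Section are independent of $V$.

\subsection{Steepness of solutions}
We begin with local bounds.
\begin{Lemma}\label{LemLocal}
For $0<r\le1$, $x\in\R^d$, and $0\le s\le t\le T$, the solution to \eqref{lin} satisfies
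\begin{align}
\|u(t)\|_{L^\infty(B_r(x))}&\le C_r\|u(s)\|_{L^\infty(B_{2r}(x))}+C_r(t-s)^{\frac14}u(t,B_{4r}(x)),\label{loc1}\\
\|u(t)\|_{L^\infty(B_r(x))}&\le C_r\,u(t,B_{6r}(x)).\label{loc2}
\end{align}
\end{Lemma}
\begin{proof}
Let $\phi_r(z):=\varsigma_+^3$ with $\varsigma:=r^2-|z|^2$. For any value $D$ of $\D$ and any vector $b$ with $|b|\le\Lambda$,
\begin{align}
D:\nabla^2\phi_r+b\cdot\nabla\phi_r=6\varsigma_+\big(4Dz\cdot z-\varsigma(\tr D+b\cdot z)\big)\ge-C_r\phi_r.\label{barrier}
\end{align}
Indeed, the middle expression is nonnegative near $\partial B_r$, and $\phi_r$ is bounded below in the rest of $B_r$. Testing \eqref{lin} with $\phi_{2r}(\cdot-x)$, we obtain
\begin{align}
u(s,B_r(x))\le C_r\,u(t,B_{2r}(x))\qquad\text{for all }r>0\text{ and }s\le t.\label{retain}
\end{align}
For a smooth cut-off function $\phi$ we have
\begin{align*}
\partial_t(\phi u)=\nabla\nabla^T:(\D\phi u)-\nabla\cdot\big((\phi V+2\D\nabla\phi)u\big)+(\D:\nabla^2\phi+V\cdot\nabla\phi)u.
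\end{align*}
For $k=0,\dots,2d$ let $1/m_k:=1-k/(2d)$ and $r_k:=r(2-k/(2d))$. Let $I_k$ be the supremum over $[s,t]$ of $\|u\|_{L^{m_k}(B_{r_k}(x))}$. Choose $\phi$ supported in $B_{r_k}(x)$ and equal to one in $B_{r_{k+1}}(x)$. Duhamel's formula and \eqref{PLp} give
\begin{align*}
I_{k+1}\le C_r\|u(s)\|_{L^\infty(B_{2r}(x))}+C_rI_k\int_0^{t-s}\sigma^{-\frac34}\,d\sigma.
\end{align*}
Since $I_0\le C_ru(t,B_{4r}(x))$ by \eqref{retain}, iteration yields \eqref{loc1}.

The continuous function $x'\mapsto u_0(B_r(x'))$ has a positive minimum on the compact set $\supp u_0$. Distinguishing whether or not $B_{2r}(x)$ meets this set, we get $\|u_0\|_{L^\infty(B_{2r}(x))}\le C_ru_0(B_{3r}(x))$. Now \eqref{loc2} follows from \eqref{loc1} and \eqref{retain} with $s=0$.
\end{proof}

Next we need Gaussian bounds whose exponents nearly match. They are of the type found by Varadhan \cite{Va}, and the upper one uses exponential weights as in \cite{Da}. We give the proof because $V$ is only measurable. Fix $x_0\in\supp u_0$, and let $\ell(x)$ be the distance from $x_0$ to $x$ in the Riemannian metric $\D^{-1}$. It is comparable to $|x-x_0|$.

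\begin{Lemma}\label{LemGauss}
There is a constant $\ell_0$ such that for all $\alpha,r\in(0,1]$, $t\in(0,T]$, and $x\in\R^d$,
\begin{align*}
\frac1{C_{\alpha,r}}\exp\Big(-\frac{(1+\alpha)\ell(x)^2}{4t}\Big)\le u(t,B_r(x))\le C_\alpha\exp\Big(-\frac{(\ell(x)-\ell_0)_+^2}{4(1+\alpha)t}\Big).
\end{align*}
\end{Lemma}
\begin{proof}
We have $\D\nabla\ell\cdot\nabla\ell\le1$ a.e. Since $\D$ is uniformly continuous, a fine mollification $\ell_\alpha$ of $\ell$ satisfies $|\ell_\alpha-\ell|\le1$, $\D\nabla\ell_\alpha\cdot\nabla\ell_\alpha\le1+\alpha/2$, and $|\nabla^2\ell_\alpha|\le C_\alpha$. For $\lambda\ge0$, Young's inequality then gives
\begin{align*}
\frac d{dt}\int e^{\lambda\ell_\alpha}u\,dx\le\big((1+\alpha)\lambda^2+C_\alpha\big)\int e^{\lambda\ell_\alpha}u\,dx.
\end{align*}
As $\supp u_0$ is bounded, it follows that $u(t,B_1(x))\le C_\alpha\exp((1+\alpha)\lambda^2t-\lambda(\ell(x)-\ell_0))$ for a suitable $\ell_0$. Minimising over $\lambda$ proves the upper bound.

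For the lower bound write $\ell=\ell(x)$. Decrease $r$ so that $\D^{-1}(z)\le(1+\alpha/2)\D^{-1}(z')$ for $|z-z'|\le r$. Let $\overline x:[0,t]\to\R^d$ be a minimising geodesic from $x_0$ to $x$ with constant speed $\ell/t$. Under a probability measure $\mathbb Q$, let $Z$ solve \eqref{SDE} with $V$ replaced by $\overline x'$. Consider the event
\begin{align*}
E:=\{|Z_s-\overline x(s)|<r\text{ for all }s\le t\}.
\end{align*}
The process $Z-\overline x$ has no drift. By \eqref{barrier}, $e^{C_rs}\phi_r(Z_s-\overline x(s))$, stopped when it first vanishes, is a submartingale. Its initial expectation is a fixed positive number because $x_0\in\supp u_0$. Hence $\mathbb Q(E)\ge1/C_{\alpha,r}$.

Let $\vartheta_s:=(2\D(Z_s))^{-1/2}(V(s,Z_s)-\overline x'(s))$. By Girsanov's theorem, $Z$ solves \eqref{SDE} under the measure with $\mathbb Q$-density $\exp(\int_0^t\vartheta\cdot d\mathsf W-\frac12\int_0^t|\vartheta|^2ds)$. Moreover,
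\begin{align*}
\frac12\int_0^t|\vartheta|^2ds\le\Big(1+\frac\alpha2\Big)\frac{\ell^2}{4t}+C(\ell+1)\quad\text{on }E,\qquad\E_{\mathbb Q}\Big|\int_0^t\vartheta\cdot d\mathsf W\Big|\le C\Big(\frac\ell{\sqrt t}+1\Big).
\end{align*}
Jensen's inequality for $\mathbb Q(\cdot\,|\,E)$ now yields
\begin{align*}
\ln u(t,B_r(x))\ge-\Big(1+\frac\alpha2\Big)\frac{\ell^2}{4t}-C_{\alpha,r}\Big(\frac\ell{\sqrt t}+1\Big),
\end{align*}
and Young's inequality completes the proof.
\end{proof}

\begin{Lemma}\label{LemSteep}
There is a sequence $\kappa$, independent of $V$, such that the solution $u(t)$ to \eqref{lin} is $\kappa$-steep for every $t\in[0,T]$.
\end{Lemma}
\begin{proof}
Let $M_Q(t):=\|u(t)\|_{L^\infty(Q)}$. For cubes with $M_Q(t)>0$ consider the ratios
\begin{align}
M_Q(t)/u(t,B_{1/2}(x)),\qquad x\in Q.\label{ratio}
\end{align}
They are uniformly bounded, by \eqref{loc2} with $r=1/12$. We claim that they tend to zero as $|x|\to\infty$, uniformly in $t$ and $V$. Let $\sigma\in(0,T)$ and $s:=(t-\sigma)_+$. By \eqref{loc1} and \eqref{loc2},
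\begin{align}
M_Q(t)\le Cu(s,B_1(x))+C\sigma^{\frac14}u(t,B_{1/2}(x)).\label{MQ}
\end{align}
If $s=0$, the first term vanishes for large $|x|$. If $s>0$, then $t/s\ge T/(T-\sigma)\ge(1+\alpha)^3$ for some $\alpha=\alpha(\sigma)\in(0,1]$. In this case Lemma~\ref{LemGauss} gives
\begin{align*}
\frac{u(s,B_1(x))}{u(t,B_{1/2}(x))}\le C_\sigma\exp\Big(-\frac{1+\alpha}{4t}\big((1+\alpha)(\ell(x)-\ell_0)_+^2-\ell(x)^2\big)\Big),
\end{align*}
which tends to zero as $|x|\to\infty$, uniformly in $t\le T$. Since $\sigma$ is arbitrary, the claim follows from \eqref{MQ}.

It remains to relate the location of a cube to its rank. Let $t>0$ and $R\ge1$. By Lemma~\ref{LemGauss} and \eqref{loc2}, for all sufficiently large $R'$,
\begin{align*}
M_Q(t)\ge\frac1Ce^{-CR^2/t}\quad\text{if }Q\cap B_R\ne\emptyset,\qquad M_Q(t)\le Ce^{-R'^2/(Ct)}\quad\text{if }Q\cap B_{R'}=\emptyset.
\end{align*}
For a suitable $R'=R'(R)$ the second bound is smaller than the first for all $t\in(0,T]$. So the cubes can be listed by nonincreasing $M_Q(t)$, and those meeting $B_R$ are among the first $CR'^d$. Cubes of high rank are therefore far from the origin, uniformly in $t$ and $V$, and there the ratios \eqref{ratio} are small. At $t=0$ only finitely many cubes are involved. This proves the Lemma.
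\end{proof}

\subsection{Solvability of the limit system (proof of Proposition~\ref{PropWP})}\label{SecWP}
\begin{proof}[Proof of Proposition~\ref{PropWP}]
It suffices to work on $[0,T]$. Let $u^1$ solve \eqref{lin} with $V=0$. Given $u^n$, let $u^{n+1}$ solve \eqref{lin} with $V=V^n:=\gamma_1\W_t(u^n)\K u^n$. Then $|V^n|\le\Lambda$, so all $u^n(t)$ satisfy \eqref{ubounds} and are $\kappa$-steep with the same $\kappa$. We have
\begin{align*}
V^nu^{n+1}-V^{n-1}u^n=V^n(u^{n+1}-u^n)+\J_t(u^n)-\J_t(u^{n-1})-V^{n-1}(u^n-u^{n-1}).
\end{align*}
By \eqref{PLp} and \eqref{JLip}, the numbers $e_n:=\sup_{t\le T}e^{-\lambda t}\|u^{n+1}(t)-u^n(t)\|_1$ satisfy $e_n\le C\lambda^{-1/2}(e_n+e_{n-1})$. For large $\lambda$ they decay geometrically. Hence $u^n$ converges in $C([0,T];L^1)$ to some $u$ satisfying \eqref{ubounds}. By \eqref{JLip}, $\J_t(u^n)\to\J_t(u)$ in $L^1$, uniformly in $t$. So $(u,\W_t(u))$ is a solution.

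For any solution we have $w=\W_t(u)$, and $u$ solves \eqref{lin} with $|V|\le\Lambda$. In particular, $u(t)$ is $\kappa$-steep. By \eqref{PLp} and \eqref{JLip}, the weighted distance $e$ between two solutions satisfies $e\le C\lambda^{-1/2}e$, so it is zero.
\end{proof}

\section{Estimates for the cell system}\label{SecCells}
We now fix admissible kernels and a solution to the cell system. We have $|f_i|\le\Lambda$ and $|x_i(t)|\le\Lambda+t/\eps$, so all expectations below are finite. The predictable quadratic variation of the martingale associated with $\Phi$ has density $\A(\Phi^2)-2\Phi\A\Phi$. This is $\eps^{-2}$ times the sum over $i$ of the mean square jump of $\Phi$ when cell $i$ turns.

\subsection{Motion of the cells}
The three Lemmas of this Subsection use perturbed test functions in the sense of \cite{PSV}.

\begin{Lemma}\label{LemMom}
For all $i$ and $0\le s\le t\le T+1$,
\begin{align*}
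\E e^{|x_i(t)|}\le C,\qquad\E|x_i(t)-x_i(s)|\le C(\sqrt{t-s}+\eps).
\end{align*}
\end{Lemma}
\begin{proof}
Let $\widehat x_i:=x_i+\eps\gamma_1p_i$. Since $q$ has mean zero, $\A\widehat x_i=\gamma_1f_i$. The jumps of $\widehat x_i$ have size at most $2\eps$ and rate $\eps^{-2}$. Hence $\E|\widehat x_i(t)-\widehat x_i(s)|^2\le C(t-s)$, which gives the second bound. For $\lambda\in\R^d$ and $j(p):=\eps\gamma_1\lambda\cdot(p-p_i)$,
\begin{align*}
\A e^{\lambda\cdot\widehat x_i}=e^{\lambda\cdot\widehat x_i}\Big(\gamma_1\lambda\cdot f_i+\frac1{\eps^2}\int(e^{j(p)}-1-j(p))\,q(x_i,dp)\Big)\le C_\lambda e^{\lambda\cdot\widehat x_i}.
\end{align*}
Apply Gr\"onwall's inequality with $\lambda$ equal to $\pm\sqrt d$ times each coordinate vector, and add the results.
\end{proof}

The next Lemma plays the role that Tanaka's formula has for a diffusion.
\begin{Lemma}\label{LemOcc}
For $i\ne j$ and $s\ge\eps$,
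\begin{align*}
\E\int_0^{T+1}\one_{\{\varrho(x_i(t),x_j(t))\le s\}}\,dt\le Cs.
\end{align*}
\end{Lemma}
\begin{proof}
For a smooth function $\psi$, evaluated together with its derivatives at $z=x_i-x_j$, let
\begin{align*}
\Phi:=\psi+\eps\gamma_1(p_i-p_j)\cdot\nabla\psi+\eps^2\big(\gamma_2p_i\otimes p_i+\gamma_2p_j\otimes p_j-\gamma_1^2p_i\otimes p_j\big):\nabla^2\psi.
\end{align*}
The friction and turning parts of $\eps^2\A$ together act by
\begin{align}
p_i\mapsto-\frac{p_i}{\gamma_1},\qquad\gamma_2p_i\otimes p_i\mapsto\D(x_i)-\gamma_1p_i\otimes p_i,\qquad p_i\otimes p_j\mapsto-\frac2{\gamma_1}p_i\otimes p_j.\label{rules}
\end{align}
So the terms of order $\eps^{-1}$ in $\A\Phi$ cancel, and so do the quadratic terms in the velocities of order one. Pointwise,
\begin{align}
\A\Phi=(\D(x_i)+\D(x_j)):\nabla^2\psi+\gamma_1(f_i-f_j)\cdot\nabla\psi+O\big(\eps|\nabla^2\psi|+\eps|\nabla^3\psi|\big).\label{pair}
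\end{align}
We take $\psi=\Psi\circ n$, where $\Psi(r):=\sqrt{s^2+r^2}$ and $n$ is one of the functions
\begin{align*}
n_0(z):=z_1,\qquad n_1(z):=\sqrt{1+|z|^2}-\sqrt2.
\end{align*}
These are $1$-Lipschitz and have bounded derivatives of orders two and three. Also $|\Psi'|\le1$, $0<\Psi''\le1/s$, and $|\Psi'''|\le2\Psi''/s$. Since $\eps\Psi''\le1$, the chain rule and \eqref{pair} give
\begin{align*}
\A\Phi\ge\Big(\frac1C-\frac{C\eps}s\Big)\Psi''(n)|\nabla n|^2-C.
\end{align*}
Suppose first that $C_*\eps\le s\le1/2$, with $C_*$ so large that the bracket is at least $1/(2C)$. As $|\Phi|\le C(1+|x_i|+|x_j|)$, the martingale property and Lemma~\ref{LemMom} yield
\begin{align*}
\E\int_0^{T+1}\Psi''(n)|\nabla n|^2\,dt\le C.
\end{align*}
The integrand is at least $1/(15s)$ on $\{|z|\le s\}$ if $n=n_0$, and on $\{||z|-1|\le s\}$ if $n=n_1$. This proves the claim in this range. It is trivial for $s>1/2$, and for $\eps\le s<C_*\eps$ it follows by monotonicity in $s$.
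\end{proof}

We define the empirical flux and the density that it generates by
\begin{align*}
J(t):=\frac{\gamma_1}N\sum_{i=1}^Nf_i(t)\delta_{x_i(t)},\qquad\hu(t):=P_t^*u_0-\int_0^tP^*_{t-s}\nabla\cdot J(s)\,ds.
\end{align*}
\begin{Lemma}\label{LemCons}
For $t\in[0,T]$ and $\phi\in C_b^\infty(\R^d)$ we have $\E|\langle\mu(t)-\hu(t),\phi\rangle|\le C\beta\|\phi\|_{C_b^4}$.
\end{Lemma}
\begin{proof}
Let $\|\phi\|_{C_b^4}=1$ and $\psi(s):=P_{t-s}\phi$. By \eqref{PCk}, $\psi$ is bounded in $C_b^4$ and $\partial_s\psi$ in $C_b^2$. Put
\begin{align*}
\Phi:=\frac1N\sum_{i=1}^N\big(\psi+\eps\gamma_1p_i\cdot\nabla\psi+\eps^2\gamma_2p_i\otimes p_i:\nabla^2\psi\big)(s,x_i)=\langle\mu,\psi\rangle+O(\eps).
\end{align*}
Using \eqref{rules} and $\partial_s\psi+\D:\nabla^2\psi=0$, we get $(\partial_s+\A)\Phi=\langle J,\nabla\psi\rangle+O(\eps)$. The jumps of $\Phi$ have size $O(\eps/N)$ and total rate $N\eps^{-2}$. The increment of its martingale over $[0,t]$ thus has variance $O(1/N)$. Consequently,
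\begin{align*}
\E\Big|\langle\mu(t),\phi\rangle-\langle\mu(0),P_t\phi\rangle-\int_0^t\langle J(s),\nabla P_{t-s}\phi\rangle\,ds\Big|\le C(\eps+N^{-\frac12}).
\end{align*}
Finally, $|\langle\mu(0)-u_0,P_t\phi\rangle|\le C\|\mu(0)-u_0\|_{KR}$.
\end{proof}

\subsection{Relaxation of the receptors}\label{SecRelax}
With $\beta$ as in Theorem~\ref{ThmMicro}, set
\begin{align*}
\eta:=\beta^{\frac1{d+5}},\qquad R:=\ln\frac1\eta,\qquad\omega:=R^d\eta^{\frac{1-a}4}.
\end{align*}
We assume from now on that $\eta\le1/9$. Then $R\ge1$, and each of $\eps$, $\tau\eta^{-2}$, and $\eta^{-a}/N$ is at most $\eta$.

We compare the $y_i$ with the exact equilibrium of the mollified empirical measure,
\begin{align*}
\tu(t):=\zeta_\eta\star\mu(t),\qquad\tw(t):=\W_t(\tu(t)).
\end{align*}
Both can be placed on one probability space. Let $\Xi:=\{1,\dots,N\}\times B_\eta$, and let $\pi$ be the product of the uniform distribution and $\zeta_\eta(z)\,dz$. For $\xi=(i,z)$, $\xi'=(j,z')$, and $g\in\{K,G^+,G^-\}$, define
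\begin{gather*}
X_t(\xi):=x_i(t)+z,\qquad Y_t(\xi):=y_i(t),\qquad W_t(\xi):=\tw(t,X_t(\xi)),\\
g_t(\xi,\xi'):=g(t,X_t(\xi),X_t(\xi')),\qquad g^\eps_t(\xi,\xi'):=\one_{\{i\ne j\}}g_\eps(t,x_i(t),x_j(t)).
\end{gather*}
We write $G_t$ and $G_t^\eps$ for the corresponding pairs of rates. The image of $\pi$ under $X_t$ is $\tu(t)$. Hence \eqref{microy} and the definition of $\tw$ give
\begin{align}
\tau\partial_tY_t=-\B_{G_t^\eps}Y_t,\qquad\B_{G_t}W_t=0.\label{YW}
\end{align}

\begin{Lemma}\label{LemKer}
For $g\in\{K,G^+,G^-\}$ and $0\le r\le\eta^2$,
\begin{align*}
\E\int_0^T\big(\|g^\eps_{s+r}-g_s\|_1+\|g_{s+r}-g_s\|_1\big)\,ds\le C\eta^{\frac{1-a}2}.
\end{align*}
\end{Lemma}
\begin{proof}
For any $x,x'$ and $\lambda>0$, the set $\{z\in B_\eta:\varrho(x+z,x')\le\lambda\}$ has volume at most $C\eta^{d-1}\min\{\lambda,\eta\}$. Since $a<1$,
\begin{align}
\int\varrho(x+z,x')^{-a}\zeta_\eta(z)\,dz\le C\eta^{-a}.\label{molker}
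\end{align}
In particular, the pairs with $i=j$ contribute at most $C\eta^{-a}/N\le C\eta$.

Let $i\ne j$ and $\sigma:=\sqrt\eta$. In each of the three kernels we replace $g$ or $g_\eps$ by $g^{[\sigma]}$, evaluated at the same arguments. The shifts $z,z'$ change $\varrho$ by at most $2\eta$. We use \eqref{cut} and Definition~\ref{DefKer}, and also \eqref{molker} where $\varrho_{ij}:=\varrho(x_i,x_j)\le4\eta$. After integration in $z,z'$, the error of each replacement is at most
\begin{align*}
C\max\{\varrho_{ij},\eps\}^{-a}\one_{\{\varrho_{ij}\le3\sigma\}}\le C\sum_{k\ge0:\ 2^k\eps\le6\sigma}(2^k\eps)^{-a}\one_{\{\varrho_{ij}\le2^k\eps\}},
\end{align*}
taken at time $s$ or $s+r$. By Lemma~\ref{LemOcc}, its expected time integral is at most $C\sigma^{1-a}$. By \eqref{cut} and Lemma~\ref{LemMom}, the expected differences of the three replaced kernels are at most
\begin{align*}
C\sigma^{-1-a}(\eta+r+\sqrt r+\eps)\le C\sigma^{-1-a}\eta=C\sigma^{1-a}.
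\end{align*}
Averaging over $i$ and $j$ completes the proof.
\end{proof}

\begin{Lemma}\label{LemRelax}
We have $\E\int_0^T\|Y_t-W_t\|_1\,dt\le C\omega$.
\end{Lemma}
\begin{proof}
Fix $s\in[0,T]$. By \eqref{YW} and \eqref{Bker}, for a.e.\ $t$,
\begin{align*}
\tau\frac d{dt}\|Y_t-W_s\|_1=-\int\sign(Y_t-W_s)\,\B_{G_t^\eps}Y_t\,d\pi\le-\DD_{G_s}(Y_t,W_s)+\|G_t^\eps-G_s\|_1.
\end{align*}
Since $\|Y_s-W_s\|_1\le1$, integration gives
\begin{align*}
\int_0^{\eta^2}\DD_{G_s}(Y_{s+r},W_s)\,dr\le\tau+\int_0^{\eta^2}\|G^\eps_{s+r}-G_s\|_1\,dr.
\end{align*}
Again by \eqref{YW} and \eqref{Bker}, $\DD_{G_s}(W_{s+r},W_s)\le\|G_{s+r}-G_s\|_1$. We apply \eqref{coerc}, with $X=X_s$ and $g=G_s$, to the pairs $(Y_{s+r},W_s)$ and $(W_{s+r},W_s)$. Lemma~\ref{LemMom} gives $\E\,\pi(|X_s|>R)\le Ce^{-R}=C\eta$. With Jensen's inequality and Lemma~\ref{LemKer} we obtain
\begin{align*}
\frac1{\eta^2}\int_0^{\eta^2}\E\int_0^T\|Y_{s+r}-W_{s+r}\|_1\,ds\,dr\le CR^{\frac d2}\Big(\frac\tau{\eta^2}+\eta^{\frac{1-a}2}\Big)^{\frac12}+C\eta\le C\omega.
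\end{align*}
The left-hand side is at least $\E\int_0^T\|Y_t-W_t\|_1\,dt-\eta^2$.
\end{proof}

\section{Passage to the limit (proofs of Theorems~\ref{ThmMicro} and \ref{ThmMeso})}\label{SecProof}
It remains to compare $\tu$ with $u$. We do so through Duhamel's formula, in the spirit of the semigroup approach to mollified empirical measures in \cite{FLO}. Recall that $u$ satisfies \eqref{ubounds} and that $u(t)$ is $\kappa$-steep for all $t\le T$.

\begin{proof}[Proof of Theorem~\ref{ThmMicro}]
By \eqref{ubounds} and Lemma~\ref{LemMom}, the left-hand side of \eqref{main} is bounded by a constant. We may therefore assume $\eta\le1/9$ and use the notation of Subsection~\ref{SecRelax}.

\begin{Step}[The flux]
Put
\begin{align*}
e(t):=\E\|\tu(t)-u(t)\|_1,\qquad\Theta(t):=\zeta_\eta\star J(t)-\J_t(u(t)).
\end{align*}
The vector measures $\zeta_\eta\star J(t)$ and $\J_t(\tu(t))$ are the images under $X_t$ of the measures with $\pi$-densities
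\begin{align*}
\gamma_1Y_t\int K_t^\eps(\cdot,\xi')\,d\pi(\xi')\qquad\text{and}\qquad\gamma_1W_t\int K_t(\cdot,\xi')\,d\pi(\xi').
\end{align*}
Taking images does not increase the total variation. Together with \eqref{JLip}, this gives
\begin{align*}
\|\Theta(t)\|_1\le C\|\tu(t)-u(t)\|_1+\Lambda\|Y_t-W_t\|_1+\|K_t^\eps-K_t\|_1.
\end{align*}
By Lemmas~\ref{LemKer} and \ref{LemRelax}, there is a function $e_0\ge0$ such that
\begin{align}
\E\|\Theta(t)\|_1\le Ce(t)+e_0(t),\qquad\int_0^Te_0\,dt\le C\omega.\label{flux}
\end{align}
\end{Step}

\begin{Step}[The mollified density]
We split
\begin{align*}
\tu-u=(\tu-\zeta_\eta\star\hu)+\zeta_\eta\star(\hu-u)+(\zeta_\eta\star u-u).
\end{align*}
Lemma~\ref{LemCons} with $\phi=\zeta_\eta(x-\cdot)$, integrated over $x\in B_{2R}$, gives
\begin{align}
\E\|\tu(t)-\zeta_\eta\star\hu(t)\|_{L^1(B_{2R})}\le CR^d\beta\eta^{-d-4}=CR^d\eta.\label{noise}
\end{align}
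By Duhamel's formula for $u$,
\begin{align}
\hu(t)-u(t)=-\int_0^tP_{t-s}^*\nabla\cdot\Theta(s)\,ds-\int_0^tP_{t-s}^*\nabla\cdot(J-\zeta_\eta\star J)(s)\,ds.\label{duh}
\end{align}
Since $\|J\|_1\le\Lambda$, the last integral has $L^1$ norm at most $C\eta^{1/2}$ by \eqref{Pmol}. Duhamel's formula and \eqref{Pmol} also give $\|\zeta_\eta\star u(t)-u(t)\|_1\le C\eta^{1/2}t^{-1/4}$. The expected mass of $\tu(t)+u(t)$ outside $B_{2R}$ is at most $C\eta$. Altogether,
\begin{align*}
e(t)\le C\int_0^t(t-s)^{-\frac12}\big(e(s)+e_0(s)\big)\,ds+C\omega t^{-\frac14}.
\end{align*}
We multiply by $e^{-\lambda t}$ and integrate over $(0,T)$. The convolution produces a factor $C\lambda^{-1/2}$, so for a large fixed $\lambda$ the term containing $e(s)$ is absorbed. With \eqref{flux}, we arrive at
\begin{align}
\int_0^T\big(e(t)+\E\|\Theta(t)\|_1\big)\,dt\le C\omega.\label{L1}
\end{align}
\end{Step}

\begin{Step}[The positions]
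Let $t\le T$, and let $\phi$ be $1$-Lipschitz with $\phi(0)=0$. The function $\phi_R:=\phi\min\{1,(2-|x|/R)_+\}$ vanishes outside $B_{2R}$, is $3$-Lipschitz, and satisfies $|\phi_R|\le2R$ and $|\phi-\phi_R|\le R\eta e^{|x|}$. At time $t$,
\begin{align*}
\langle\mu-u,\phi_R\rangle=\langle\tu-\zeta_\eta\star\hu,\phi_R\rangle+\langle\hu-u,\zeta_\eta\star\phi_R\rangle+O(\eta).
\end{align*}
For the second term we use \eqref{duh} and $\|\nabla P_{t-s}(\zeta_\eta\star\phi_R)\|_\infty\le CR$, which follows from \eqref{PCk}. Taking the supremum over $\phi$, we get
\begin{align*}
\|\mu-u\|_{KR}\le CR\Big(\eta\langle\mu+u,e^{|x|}\rangle+\|\tu-\zeta_\eta\star\hu\|_{L^1(B_{2R})}+\int_0^t\|\Theta\|_1\,ds+\eta^{\frac12}\Big).
\end{align*}
By the moment bounds, \eqref{noise}, and \eqref{L1}, $\E\|\mu(t)-u(t)\|_{KR}\le CR\omega$.
\end{Step}

\begin{Step}[The receptors]
Fix $t\in(0,T]$ and let $o(x):=\sup_{|z|\le\eta}|w(t,x+z)-w(t,x)|\le1$. Then
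\begin{align}
\frac1N\sum_{i=1}^N|y_i-w(t,x_i)|\le\|Y_t-W_t\|_1+\int|\tw-w|\tu\,dx+\int o\,\tu\,dx.\label{ysplit}
\end{align}
Since $(\tw-w)\tu=\tw\tu-wu+w(u-\tu)$, Lemma~\ref{LemLip} bounds the second term by $C\|\tu-u\|_1$.

For the third term let $A^+:=\G^+((1-w)u)$ and $A^-:=\G^-(wu)$. As $u$ is bounded, \eqref{cut} with $\sigma=\sqrt\eta$ shows that $|A^\pm(x)-A^\pm(x')|\le C\eta^{(1-a)/2}$ for $|x-x'|\le\eta$. Equation \eqref{IE} at $x$ and $x'$ implies
\begin{align*}
(A^++A^-)(x)\,(w(x)-w(x'))=(1-w(x'))\big(A^+(x)-A^+(x')\big)-w(x')\big(A^-(x)-A^-(x')\big).
\end{align*}
By steepness and \ref{A2}, $u\le C(A^++A^-)$ a.e. Hence $o\,u\le C\eta^{(1-a)/2}$ a.e., and
\begin{align*}
\int o\,\tu\,dx\le\|\tu-u\|_1+CR^d\eta^{\frac{1-a}2}+u(t,\R^d\setminus B_R)\le\|\tu-u\|_1+C\omega.
\end{align*}
By Lemma~\ref{LemRelax} and \eqref{L1}, the expected time integral of \eqref{ysplit} is at most $C\omega$. Finally, $R\omega\le C\eta^{(1-a)/5}=C\beta^\theta$, which proves \eqref{main}.\qedhere
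\end{Step}
\end{proof}

For Theorem~\ref{ThmMeso} we use a special case of the superposition principle of R\"ockner, Xie, and Zhang \cite{RXZ}. Let
\begin{align*}
\mathcal L_t\Phi(z)=b(t,z)\cdot\nabla\Phi(z)+\int(\Phi(z+z')-\Phi(z))\,n(z,dz')\qquad\text{on }\R^k,
\end{align*}
where $b$ is bounded and Borel, and $n$ is a Borel kernel of bounded total mass supported in a fixed ball. Then every weakly continuous family of probability measures solving $\partial_tc=\mathcal L_t^*c$ consists of the time marginals of a c\`adl\`ag solution to the martingale problem for $\mathcal L_t$.

\begin{proof}[Proof of Theorem~\ref{ThmMeso}]
We regard $\K_\eps\mu$, $\G_\eps^+(\mu-\nu)$, and $\G_\eps^-\nu$ as given bounded Borel functions, and set all coefficients to zero outside $S$. The superposition principle yields a probability measure $\mathbf P$ on the space $I$ of c\`adl\`ag paths in $S$, with marginals $c(t)$. We write a path $i\in I$ as $(x_i,p_i,y_i)$. Turning does not affect $x$ and $y$, so their martingale parts vanish. Thus, for $\mathbf P$-a.e.\ $i$, equations \eqref{microx} and \eqref{microy} hold with $\frac1N\sum_{j\ne i}$ replaced by $\int_Id\mathbf P(j)$. We define $f_i$ with the same replacement.

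One path under $\mathbf P$, and a pair of paths under $\mathbf P\otimes\mathbf P$, solve the martingale problem for $\A$ with one and two cells, respectively, and with $|f_i|\le\Lambda$. This is all that the proofs of Lemmas~\ref{LemMom} and \ref{LemOcc} use. So these Lemmas hold with $\E$ denoting integration over $i$ and $(i,j)$. Lemma~\ref{LemCons} holds with $\beta:=\eps+\tau+\|\mu(0)-u_0\|_{KR}$, because the martingale increment has zero $\mathbf P$-integral.

Subsection~\ref{SecRelax} and the proof of Theorem~\ref{ThmMicro} use these three Lemmas only after averaging over the cells. They therefore apply with $\Xi:=I\times B_\eta$ and $\pi:=\mathbf P\otimes\zeta_\eta\,dz$. The factor $\one_{\{i\ne j\}}$, the diagonal term in Lemma~\ref{LemKer}, and the outer expectations are simply omitted. The resulting estimate \eqref{main} is the assertion.
\end{proof}

We end with two applications.
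\begin{Example}[The kernels \eqref{model}]\label{ExModel}
Let $F\in C^1([0,1])$, let $\chi$ and $k^\pm$ belong to $C_b^1$, and let $\inf k^\pm>0$. If $a^-<1$, then \ref{A1} and \ref{A2} hold with $a=a^-$, for all $a^+>0$ and $b^\pm\ge2$. If the initial positions are independent with law $u_0$, then $\E\|\mu(0)-u_0\|_{KR}\le CN^{-1/\max\{d,3\}}$ by \cite{FG}. The error in \eqref{main} is then at most
\begin{align*}
C\big(N^{-1/\max\{d,3\}}+\eps+\tau\big)^\theta.
\end{align*}

For $a^-\ge1$ the integrals in the limit system diverge. Indeed, let $u$ solve \eqref{PDE} with any Borel $w$ taking values in $[0,1]$, and let $t>0$. Then $u(t)$ is continuous by Duhamel's formula, and $\{u(t)>0\}$ is dense by Lemma~\ref{LemGauss}. We have $\G^-u(t,x)=\infty$ whenever the unit sphere about $x$ meets this open set. So the requirement $\G^-u<\infty$ in the notion of solution of \cite[Definition 4.2]{RZ} cannot be met.
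\end{Example}

\begin{Example}[Adhesion without receptor dynamics]
Let $G^\pm=G^\pm_\eps=\one_{\{|x-x'|<1\}}$ and $y_i(0)=1/2$. Then $y_i\equiv1/2$ and $w\equiv1/2$. After the factor $1/2$ is absorbed into $K$, Theorems~\ref{ThmMicro} and \ref{ThmMeso} justify the parabolic limit of the basic model in \cite[Section 3]{ZR}. For constant $\chi$ and constant isotropic $\D$, the limit is the one-population equation of \cite{APS} with a force that is linear in the density.
\end{Example}

\begin{thebibliography}{99}
\bibitem{APS} N.~J. Armstrong, K.~J. Painter, and J.~A. Sherratt. A continuum approach to modelling cell-cell adhesion. \emph{J. Theoret. Biol.} 243 (2006), 98--113.
\bibitem{BDOZ} J. Barr\'e, P. Dobson, M. Ottobre, and E. Zatorska. Fast non mean-field networks: uniform in time averaging. arXiv:2003.14230.
\bibitem{BS} Z. Bezemek and K. Spiliopoulos. Large deviations for interacting multiscale particle systems. arXiv:2011.03032.
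\bibitem{BHGP} A. Buttensch\"on, T. Hillen, A. Gerisch, and K.~J. Painter. A space-jump derivation for non-local models of cell-cell adhesion and non-local chemotaxis. \emph{J. Math. Biol.} 76 (2018), 429--456.
\bibitem{CCHS} J.~A. Carrillo, Y.-P. Choi, M. Hauray, and S. Salem. Mean-field limit for collective behavior models with sharp sensitivity regions. \emph{J. Eur. Math. Soc.} 21 (2019), 121--161.
\bibitem{CC} M. Chae and Y.-P. Choi. Uniform-in-time propagation of chaos and bifurcation in two-type adhesion systems. arXiv:2603.12802.
\bibitem{Da} E.~B. Davies. Explicit constants for Gaussian upper bounds on heat kernels. \emph{Amer. J. Math.} 109 (1987), 319--333.
\bibitem{FLO} F. Flandoli, M. Leimbach, and C. Olivera. Uniform convergence of proliferating particles to the FKPP equation. \emph{J. Math. Anal. Appl.} 473 (2019), 27--52.
\bibitem{FG} N. Fournier and A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} 162 (2015), 707--738.
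\bibitem{Fr} A. Friedman. \emph{Partial Differential Equations of Parabolic Type}. Prentice-Hall, 1964.
\bibitem{JW} P.-E. Jabin and Z. Wang. Mean field limit and propagation of chaos for Vlasov systems with bounded forces. \emph{J. Funct. Anal.} 271 (2016), 3588--3627.
\bibitem{Kh} R.~Z. Khasminskii. On the principle of averaging for It\^o stochastic differential equations (in Russian). \emph{Kybernetika} 4 (1968), 260--279.
\bibitem{PSV} G.~C. Papanicolaou, D.~W. Stroock, and S.~R.~S. Varadhan. Martingale approach to some limit theorems. In: \emph{Papers from the Duke Turbulence Conference}. Duke University, 1977.
\bibitem{PTV} B. Perthame, M. Tang, and N. Vauchelet. Derivation of the bacterial run-and-tumble kinetic equation from a model with biochemical pathway. \emph{J. Math. Biol.} 73 (2016), 1161--1178.
\bibitem{RZ} M.~L. Rajendran and A. Zhigun. Local well-posedness for a novel nonlocal model for cell-cell adhesion via receptor binding. arXiv:2404.15222.
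\bibitem{RXZ} M. R\"ockner, L. Xie, and X. Zhang. Superposition principle for non-local Fokker--Planck--Kolmogorov operators. \emph{Probab. Theory Related Fields} 178 (2020), 699--733.
\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.
\bibitem{Va} S.~R.~S. Varadhan. Diffusion processes in a small time interval. \emph{Comm. Pure Appl. Math.} 20 (1967), 659--685.
\bibitem{ZR} A. Zhigun and M.~L. Rajendran. Modelling non-local cell-cell adhesion: a multiscale approach. \emph{J. Math. Biol.} 88 (2024), article 55.
\bibitem{ZS} A. Zhigun and C. Surulescu. A novel derivation of rigorous macroscopic limits from a micro-meso description of signal-triggered cell migration in fibrous environments. \emph{SIAM J. Appl. Math.} 82 (2022), 142--167.
\end{thebibliography}
\end{document}
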